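# The Chebyshev–Markov Problem for Matricial Hausdorff Moment Sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the values of $\int f\,d\sigma$ as $\sigma$ runs through the $q\times q$ matrix measures on a compact interval with prescribed moments up to order $m$. For all $q\ge2$ and $m\ge2$ we determine the continuous functions $f$ for which these values always have a least element in the Löwner order. The least value is then attained by a principal solution, and the condition on $f$ is the non-negativity of a Hankel matrix of derivatives whose size depends on $q$ and $m$. We also find the exact conditions for traces and for bounds valid for every $q$. Finally, we show that the Chebyshev–Markov–Stieltjes inequalities fail for matrix measures, even up to a constant factor.

**Keywords:** Matricial Hausdorff moment problem, principal solutions, Markov–Kreĭn theorem, matricial Gauss rules, matrix convex functions.

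## 1 Introduction

This paper is concerned with the question for which the truncated moment problem was first posed: what do finitely many moments of a measure say about the integral of another function? We treat it for non-negative Hermitian $q\times q$ measures on an interval $[\alpha,\beta]$. Given moments $s=(s_j)_{j=0}^m$ and a continuous real function $f$, let $\mathcal V_f(s)$ be the set of all possible values of $\int f\,d\sigma$.

Fritzsche, Kirstein and Mädler [8, 9] showed that for $f=t^{m+1}$ this set is a matricial interval, also for degenerate data. The position of $s_{m+1}$ in this interval is the next canonical moment, and the endpoints belong to two distinguished measures, the principal solutions. Our goal is to find all $f$ for which $\mathcal V_f(s)$ always has a least element, that is, for which a best lower bound exists and is attained.

We first recall what is known. For $q=1$ the question goes back to Chebyshev, Markov and Stieltjes, and it was developed by Kreĭn; see [3, 14, 16]. The scalar theory has two main results. By the Markov–Kreĭn theorem, the principal solutions minimize and maximize $\int f\,d\sigma$ whenever $f^{(m+1)}\ge0$. By the Chebyshev–Markov–Stieltjes inequalities, the distribution functions of two solutions differ at a point by at most the largest mass that a solution can place there.

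For $q\ge2$ the principal solutions are the matricial Gauss, Radau and Lobatto rules [4, 18], which are computed by the block Lanczos method [10]. Bounds by such rules are known for resolvents at real points and hence for Stieltjes functions [5, 19]. For $m=1$ the Gauss bound is Jensen's inequality for matrix convex functions [2, 15]. For general $f$ the scalar argument for the sign of the remainder is not available, and estimates have been used in place of bounds [6]. We know of no earlier characterization for $q\ge2$ and $m\ge2$.

Our main results are Theorems 7.1 and 7.2. For $q\ge2$ and $m=2n-1\ge3$ they imply that $\mathcal V_f(s)$ has a least and a greatest element for every $s$ if and only if, for one choice of the sign,
$$
\pm\left[\frac{f^{(2n+i+j)}}{(2n+i+j)!}\right]_{i,j=0}^{(q-1)n}\succeq0\qquad\text{on }(\alpha,\beta),
$$
where derivatives are taken in the sense of distributions. The extreme values are then attained by the principal solutions. For $q=1$ the displayed condition is Markov's, and for $n=1$ it characterizes matrix convexity of order $q$.

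The classification has no scalar counterpart, since for $q=1$ every continuous $f$ has a least value. Its proof rests on degenerate moment sequences, although the result is unchanged if only interior points of the moment space are admitted. The idea of testing $f$ by divided differences of $g^2f$, with a polynomial $g$, is due to Heinävaara [13], who used it for matrix monotone and matrix convex functions. The use of supporting polynomials is classical [14, 16].

The material is arranged in the following way. Section 2 states the problem, and Section 3 describes the principal solutions. Section 4 introduces the relevant classes of functions. Section 5 contains a remainder formula for Gauss rules and a family of examples. In Section 6 we show that the existence of least values forces a scalar convexity property of $f$. The main results are proved in Section 7. Section 8 deals with traces and distribution functions. In Section 9 we determine the functions that are admissible for all $q$ and relate them to Löwner's theory.

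## 2 On the Chebyshev–Markov problem for matrix-valued measures

Throughout, $\alpha<\beta$ are real numbers, $q$ and $m$ are positive integers, and $f$ is a continuous real function on $[\alpha,\beta]$. We write $\preceq$ for the Löwner order and $\Pi_k$ for the real polynomials of degree at most $k$.

Let $\mathcal M_q$ be the set of non-negative Hermitian $q\times q$ Borel measures on $[\alpha,\beta]$, and let $s_j(\sigma)=\int t^j\,d\sigma$. A measure is *molecular* if its support is finite. The moment space $\mathcal F_{q,m}$ is the convex cone of all sequences $(s_j(\sigma))_{j=0}^m$ with $\sigma\in\mathcal M_q$. For $s\in\mathcal F_{q,m}$, let $\mathcal M(s)$ be the set of measures with these moments, called the *solutions*, and let
$$
\mathcal V_f(s)=\Big\{\int f\,d\sigma:\ \sigma\in\mathcal M(s)\Big\}.
$$

**Problem.** Given $q$ and $m$, find all $f$ such that, for every $s\in\mathcal F_{q,m}$, some $L\in\mathcal V_f(s)$ satisfies $L\preceq X$ for all $X\in\mathcal V_f(s)$. Determine this least element $L$.

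Greatest elements are obtained by passing to $-f$. Two reductions will be useful.

**Remark 2.1.** Every element of $\mathcal V_f(s)$ is attained by a molecular solution. Indeed, the tuple $(s_0,\dots,s_m,\int f\,d\sigma)$ is $\operatorname{tr}s_0$ times a point of the convex hull of the compact set
$$
\{(W,tW,\dots,t^mW,f(t)W):\ t\in[\alpha,\beta],\ W\succeq0,\ \operatorname{tr}W=1\}.
$$

**Remark 2.2.** If least elements exist at all interior points of $\mathcal F_{q,m}$, they exist at all points. To see this, fix an interior point $s^\circ$ with a solution $\sigma^\circ$, and let $\sigma_\varepsilon$ attain the least value for $s+\varepsilon s^\circ$. Then
$$
\int f\,d\sigma_\varepsilon\preceq\int f\,d\sigma+\varepsilon\int f\,d\sigma^\circ\qquad\text{for all }\sigma\in\mathcal M(s).
$$
Any weak limit point of $\sigma_\varepsilon$ as $\varepsilon\to0$ therefore attains a least value for $s$.

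## 3 Principal solutions and matricial Gauss rules

In this section we express the principal solutions through compressions of a multiplication operator. No invertibility of block Hankel matrices is needed.

**Definition 3.1.** Let $\tau\in\mathcal M_q$ and $n\ge1$. Let $L^2(\tau)$ be the Hilbert space of $\mathbb C^q$-valued functions with $\|P\|^2=\int P^*\,d\tau\,P$. Let $A$ be multiplication by $t$, and let $V$ send a vector to the corresponding constant function. Let $\mathcal K\subseteq L^2(\tau)$ be the subspace of vector polynomials of degree less than $n$. Let $A_0$ be the compression of $A$ to $\mathcal K$, with spectral measure $E_0$. The measure
$$
G_n(\tau)=V^*E_0(\cdot)V
$$
is called the *$n$th Gauss rule* of $\tau$.

We write $L_n(\tau)$ for the Schur complement of $[s_{i+j}(\tau)]_{i,j=0}^{n-1}$ in $[s_{i+j}(\tau)]_{i,j=0}^{n}$, formed with the Moore–Penrose inverse. Thus $a^*L_n(\tau)a$ is the squared distance from $t^na$ to $\mathcal K$.

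**Lemma 3.2.**

(a) $G_n(\tau)=\sum_{j=1}^N\delta_{x_j}v_jv_j^*$ with $N\le nq$, vectors $v_j\in\mathbb C^q$, and points $x_j$ in the convex hull of $\operatorname{supp}\tau$.

(b) $G_n(\tau)$ has the same moments as $\tau$ up to order $2n-1$, and it depends only on these moments.

(c) If $\mathcal K=L^2(\tau)$, then $G_n(\tau)=\tau$. This is the case if $L_n(\tau)=0$.

*Proof.* For (a), diagonalize $A_0$.

We have $A_0^jV=A^jV$ for $j<n$. Hence $V^*A_0^kV=s_k(\tau)$ for $k\le2n-1$. These moments determine the inner product of $\mathcal K$ and the form of $A_0$, which proves (b).

The first part of (c) is clear. If $L_n(\tau)=0$, then $\mathcal K$ is invariant under $A$. It therefore contains all vector polynomials, and these are dense. ∎

**Notation 3.3.** A polynomial
$$
w\in\{1,\ t-\alpha,\ \beta-t,\ (t-\alpha)(\beta-t)\}
$$
is called *admissible* if $m+1=2n+\deg w$ for an integer $n\ge1$. Whenever $w$ is given, $n$ denotes this integer. We write $\varepsilon_w=\pm1$ for the leading coefficient of $w$ and $Z_w$ for its set of zeros. For $m\ge2$ there are exactly two admissible polynomials, and their leading coefficients are opposite.

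**Theorem 3.4** ([8, Theorem 11.2], [9, Section 5]). Let $s\in\mathcal F_{q,m}$. The matrices $s_{m+1}(\sigma)$ with $\sigma\in\mathcal M(s)$ fill a matricial interval $\{X:\mathfrak a_m\preceq X\preceq\mathfrak b_m\}$. For admissible $w$ and $\sigma\in\mathcal M(s)$,
$$
L_n(w\sigma)=\begin{cases}s_{m+1}(\sigma)-\mathfrak a_m&\text{if }\varepsilon_w=1,\\ \mathfrak b_m-s_{m+1}(\sigma)&\text{if }\varepsilon_w=-1.\end{cases}
$$

**Proposition 3.5.** Let $s\in\mathcal F_{q,m}$ and let $w$ be admissible. There is exactly one $\sigma^w\in\mathcal M(s)$ with $L_n(w\sigma^w)=0$. It satisfies $w\sigma^w=G_n(w\sigma)$ for every $\sigma\in\mathcal M(s)$.

*Proof.* Existence follows from Theorem 3.4. The moments of $w\sigma$ up to order $2n-1$ depend only on $s$, so Lemma 3.2 gives the identity. It determines $\sigma^w$ outside $Z_w$. The masses on $Z_w$ are then determined by the $s_j$ with $j<\deg w$. ∎

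We call $\sigma^w$ the *lower principal solution* $\underline\sigma$ if $\varepsilon_w=1$, and the *upper principal solution* $\overline\sigma$ if $\varepsilon_w=-1$. By [9, Section 6], their canonical moment of order $m+1$ is either zero or the orthogonal projection onto the range of $\mathfrak b_m-\mathfrak a_m$.

Let $\ell$ be the polynomial of degree less than $\deg w$ that agrees with $f$ on $Z_w$, with $\ell=0$ if $w=1$. Put
$$
f_w=\frac{f-\ell}{w}\qquad\text{on }[\alpha,\beta]\setminus Z_w .
$$
For molecular $\sigma\in\mathcal M(s)$, Proposition 3.5 yields
$$
\int f\,d\sigma-\int f\,d\sigma^w=\int f_w\,d\tau-\int f_w\,dG_n(\tau),\qquad\tau=w\sigma. \tag{3.1}
$$

## 4 The classes $\mathcal H_{k,r}$

We write $h[z_0,\dots,z_k]$ for divided differences; see Appendix A.

**Definition 4.1.** Let $k\ge1$ and $r\ge0$. A continuous real function $\varphi$ on an open interval belongs to $\mathcal H_{k,r}$ if
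$$
(g^2\varphi)[z_0,\dots,z_{k+2r}]\ge0 \tag{4.1}
$$
for all $g\in\Pi_r$ and all distinct points $z_j$ of the interval. If no interval is named, it is $(\alpha,\beta)$.

Splitting $g$ into real and imaginary parts shows that (4.1) also holds with $|g|^2$ for complex $g$. For smooth $\varphi$ it extends by continuity to repeated nodes.

**Lemma 4.2.**

(a) A smooth function $\varphi$ belongs to $\mathcal H_{k,r}$ if and only if, at every point $x$,
$$
\left[\frac{\varphi^{(k+i+j)}(x)}{(k+i+j)!}\right]_{i,j=0}^{r}\succeq0. \tag{4.2}
$$

(b) Let $\varphi$ be continuous on a compact interval $I$ and belong to $\mathcal H_{k,r}$ in its interior. Then $\varphi$ is a uniform limit on $I$ of smooth functions that belong to $\mathcal H_{k,r}$ on neighbourhoods of $I$.

(c) $\mathcal H_{k,r+1}\subseteq\mathcal H_{k,r}$.

(d) If $f\in\mathcal H_{m+1,r}$ and $w$ is admissible, then $\varepsilon_wf_w\in\mathcal H_{2n,r}$.

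*Proof.* (a) Write $g(t)=\sum_ig_i(t-x)^{r-i}$. Then $(g^2\varphi)^{(k+2r)}(x)/(k+2r)!$ is the quadratic form of (4.2) at $(g_i)$. Now apply Remark A.1.

(b) Condition (4.1) is preserved by increasing affine changes of the variable and by averaging. Dilate $\varphi$ slightly about the midpoint of $I$, and convolve with a smooth non-negative kernel.

(c) This follows from (a) and (b), applied on compact subintervals.

(d) The function $g^2(f-\ell)$ vanishes on $Z_w$. Elsewhere it is the product of $\varepsilon_wg^2f_w$ and the monic polynomial $\varepsilon_ww$. Hence
$$
(\varepsilon_wg^2f_w)[z_0,\dots,z_{2n+2r}]=(g^2(f-\ell))[Z_w,z_0,\dots,z_{2n+2r}].
$$
The divided difference on the right has order $m+1+2r$ and annihilates $g^2\ell$. It is non-negative by (4.1) and the continuity of $f$ on $[\alpha,\beta]$. ∎

Applying (a) to convolutions shows that a continuous function belongs to $\mathcal H_{k,r}$ if and only if (4.2) holds in the sense of distributions.

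## 5 A remainder formula and a family of rank-one measures

The following formula replaces Markov's remainder term. The order of the divided differences is governed by the number of nodes that a given vector sees.

**Proposition 5.1.** Let $\tau\in\mathcal M_q$ be molecular, let $\g=G_n(\tau)$, and let $a\in\mathbb C^q$. Let $x_1,\dots,x_N$ be the distinct atoms of the scalar measure $a^*\gamma a$. Then there are finitely many points $t_l\in\operatorname{supp}\tau$ and complex polynomials $g_l$ of degree at most $N-n$ such that, for all smooth $\varphi$,
$$
a^*\Big(\int\varphi\,d\tau-\int\varphi\,d\gamma\Big)a=\sum_l(|g_l|^2\varphi)[x_1,x_1,\dots,x_N,x_N,t_l]. \tag{5.1}
$$
If $N<n$, all $g_l$ are zero.

*Proof.* We use the objects of Definition 3.1. Put $\xi=Va$ and $B=A|_{\mathcal K}-A_0$. The range of $B$ is orthogonal to $\mathcal K$. For non-real $z$, let $R(z)=(z-A)^{-1}$ and $R_0(z)=(z-A_0)^{-1}$. Then
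$$
R(z)\xi=R_0(z)\xi+R(z)BR_0(z)\xi .
$$
Using this identity at $z$ and at $\bar z$, we obtain
$$
\begin{aligned}
\langle R(z)\xi,\xi\rangle-\langle R_0(z)\xi,\xi\rangle
&=\langle BR_0(z)\xi,R(\bar z)\xi\rangle\\
&=\langle R(z)BR_0(z)\xi,BR_0(\bar z)\xi\rangle .
\end{aligned}\tag{5.2}
$$

Let $(\psi_l)$ be an orthonormal eigenbasis of $A$, with eigenvalues $t_l$, and let $p(z)=\prod_j(z-x_j)$. The poles of $R_0(z)\xi$ are simple and lie at the $x_j$. Hence
$$
g_l(z)=p(z)\langle BR_0(z)\xi,\psi_l\rangle
$$
is a polynomial. Since $BA_0^j\xi=0$ for $j\le n-2$, we have $BR_0(z)\xi=O(z^{-n})$ at infinity. Thus $\deg g_l\le N-n$.

The last expression in (5.2) equals
$$
\sum_l\frac{g_l(z)\overline{g_l(\bar z)}}{(z-t_l)\,p(z)^2}.
$$
By (A.1), this proves (5.1) for $\varphi(t)=(z-t)^{-1}$. Both sides of (5.1) are finite linear combinations of values of $\varphi$ and its derivatives. By uniqueness of partial fractions, their coefficients agree. ∎

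**Corollary 5.2.** Let $J$ be an interval with $(\alpha,\beta)\subseteq J\subseteq[\alpha,\beta]$, and let $\varphi\in\mathcal H_{2n,r}$ be continuous on $J$. Let $\tau$ be molecular with support in $J$. If $a^*G_n(\tau)a$ has at most $n+r$ atoms, then
$$
a^*\Big(\int\varphi\,d\tau-\int\varphi\,dG_n(\tau)\Big)a\ge0 .
$$

*Proof.* Both measures are supported in a compact subinterval of $J$. By Lemma 4.2(b), we may assume that $\varphi$ is smooth and in $\mathcal H_{2n,r}$ near this subinterval. If $N\ge n$, then $\varphi\in\mathcal H_{2n,N-n}$ by Lemma 4.2(c), so every term in (5.1) is non-negative. If $N<n$, every term is zero. ∎

Conversely, all the divided differences in question occur as remainders. Let $N=n+r$ and choose points
$$
\alpha<y_0<x_1<y_1<\dots<x_N<y_N<\beta .
$$
By Remark A.1 there are positive scalar measures $\mu$ and $\nu$, with supports $\{x_j\}$ and $\{y_j\}$, such that
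$$
\int h\,d(\nu-\mu)=h[y_0,x_1,y_1,\dots,x_N,y_N]\qquad\text{for all }h. \tag{5.3}
$$

**Lemma 5.3.** Let $0\le r\le(q-1)n$, and let $g$ be a real polynomial of degree exactly $r$. Put
$$
u=(g,t^{d_2},\dots,t^{d_q})^T,\qquad d_i=\min\{(i-2)n,\,r\}.
$$
Then $G_n(uu^T\nu)=uu^T\mu$.

*Proof.* The entries of $t^juu^T$ have degree at most $2N-1$ for $j\le2n-1$. By (5.3), the two measures have the same moments up to order $2n-1$.

The map $P\mapsto u^TP$ embeds $L^2(uu^T\mu)$ isometrically in $L^2(\mu)$. The images of the vector polynomials of degree less than $n$ include $1,t,\dots,t^{r-1}$ and $g,tg,\dots,t^{n-1}g$. These span all polynomials of degree less than $N$, and hence all of $L^2(\mu)$. Now apply Lemma 3.2(b) and (c). ∎

## 6 Least values and supporting polynomials

Throughout this section we assume that $q\ge2$, that $m\ge2$, and that $\mathcal V_f(s)$ has a least element for every $s\in\mathcal F_{q,m}$. We make no smoothness assumption on $f$ and no assumption on the minimizing measures. Our aim is to show that $f_w\in\mathcal H_{2n,0}$ for some admissible $w$.

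We use the index $\operatorname{ind}X$ and the polynomial $\omega_X$ from Remark A.2. We say that $Q\in\Pi_m$ *supports $f$ on $Y$* if $Q\le f$ on $[\alpha,\beta]$ and $Q=f$ on $Y$.

**Lemma 6.1.** Let scalar measures $\mu_l$ converge weakly to $\mu$, where $\operatorname{ind}\operatorname{supp}\mu\ge m+1$. If $Q_l$ supports $f$ on $\operatorname{supp}\mu_l$ for every $l$, then some $Q$ supports $f$ on $\operatorname{supp}\mu$.

*Proof.* The polynomials $\max f-Q_l$ are non-negative on $[\alpha,\beta]$, and their integrals with respect to $\mu_l$ are bounded. If their norms were unbounded, normalization would give a non-zero non-negative limit in $\Pi_m$ that vanishes on $\operatorname{supp}\mu$. This contradicts Remark A.2. So a subsequence of $(Q_l)$ has a limit $Q\le f$, and $\int(f-Q)\,d\mu=0$. ∎

Let $\mathcal C$ be the interior of the scalar moment space $\mathcal F_{1,m+2}$. For $c\in\mathbb R^{m+3}$, let $\Lambda_c$ be the linear functional on $\Pi_{m+2}$ with $\Lambda_c(t^j)=c_j$. In this section $u(t)=(1,t)^T$.

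**Lemma 6.2.** For each $c\in\mathcal C$, the matrices $\int f\,uu^T\,d\mu$ with $\mu\in\mathcal M(c)$ have a least element $\Phi(c)$. It depends continuously on $c$. Moreover, there are $P_0,P_1,P_2\in\Pi_{m+2}$ such that
$$
P:=\begin{bmatrix}P_0&P_1\\P_1&P_2\end{bmatrix}\preceq f\,uu^T\ \text{ on }[\alpha,\beta],\qquad\Lambda_c(P)=\Phi(c). \tag{6.1}
$$

*Proof.* Let $s_j=\Lambda_c(t^juu^T)$ for $0\le j\le m$, bordered by zeros to size $q\times q$. Every $\sigma\in\mathcal M(s)$ vanishes outside its upper left $2\times2$ block.

Put $v=(-t,1)^T$. Since $m\ge2$, the integral $\int v^T\,d\sigma\,v$ is determined by $s$, and it is zero. Thus the solutions are exactly the measures $uu^T\mu$ with $\mu\in\mathcal M(c)$. This proves the existence of $\Phi(c)$.

For every $a\in\mathbb R^2$, the function $a^T\Phi a$ is convex and positively homogeneous on $\mathcal C$. Hence $\Phi$ is locally Lipschitz and differentiable almost everywhere. At a point $c$ of differentiability, write the derivative as $c'\mapsto\Lambda_{c'}(P)$. Homogeneity gives $\Lambda_c(P)=\Phi(c)$, and convexity then gives $\Lambda_{c'}(P)\preceq\Phi(c')$ for all $c'\in\mathcal C$.

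Take for $c'$ the moments of $\delta_x+\varepsilon\,dt$ and let $\varepsilon\to0$. This yields $P(x)\preceq f(x)u(x)u(x)^T$. As the derivatives of $\Phi$ are locally bounded, (6.1) follows at every $c\in\mathcal C$ by passing to a limit. ∎

We call $\mu\in\mathcal M(c)$ *optimal* if it attains $\Phi(c)$. We call $c\in\mathcal C$ *flat* if some $Q$ supports $f$ on the support of some measure in $\mathcal M(c)$. In that case $\Lambda_c(Q)$ is the minimum of $\int f\,d\mu$ over $\mathcal M(c)$, so $Q$ supports $f$ on the support of every optimal measure. By Lemma 6.1, the flat points form a closed subset of $\mathcal C$.

The next lemma is where the matrix structure restricts $f$.

**Lemma 6.3.** Let $c\in\mathcal C$ be non-flat, let $\mu\in\mathcal M(c)$ be optimal, and let $X=\operatorname{supp}\mu$. Then $\operatorname{ind}X=m+3$. For each $x\in X\cap(\alpha,\beta)$, there is a $Q$ that supports $f$ on $Y=X\setminus\{x\}$ and satisfies $Q<f$ on $[\alpha,\beta]\setminus Y$.

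*Proof.* Take $P$ from (6.1), so that $P=f\,uu^T$ on $X$. Put
$$
B_0=tP_0-P_1,\qquad B_1=tP_1-P_2,\qquad D=B_1-tB_0 .
$$
Writing the form $f\,uu^T-P$ in the basis $(1,0)^T,(-t,1)^T$, we see that
$$
\begin{bmatrix}f-P_0&B_0\\B_0&D\end{bmatrix}
$$
is non-negative on $[\alpha,\beta]$ and zero on $X$.

At a point $y\in X\cap(\alpha,\beta)$, the polynomial $D$ therefore vanishes to second order. So does $B_0$, because the continuity of $f$ gives
$$
B_0^2\le(f-P_0)D=o\big((t-y)^2\big).
$$
Thus $B_0$ and $B_1$, which lie in $\Pi_{m+3}$, have at least $\operatorname{ind}X$ zeros, counted with multiplicity. Also $\operatorname{ind}X\ge m+3$, since $c\in\mathcal C$.

If $B_0=B_1=0$, then $P_2=t^2P_0$. Hence $P_0\in\Pi_m$ and $c$ is flat, contrary to the assumption. Consequently $\operatorname{ind}X=m+3$, and $B_i=\kappa_i\omega_X$ with $(\kappa_0,\kappa_1)\ne(0,0)$.

Put $\lambda(t)=\kappa_1-\kappa_0t$, so that $D=\lambda\omega_X$. The non-zero affine function $\lambda$ is non-negative on $[\alpha,\beta]$, and therefore $\lambda(x)>0$. Dividing $B_0^2\le(f-P_0)D$ by $\omega_X=(t-x)^2\omega_Y$ and using continuity, we get
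$$
\lambda\,(f-P_0)\ge\kappa_0^2(t-x)^2\omega_Y\qquad\text{on }[\alpha,\beta]. \tag{6.2}
$$

Since $\deg\omega_Y=m+1$, we can write $P_0=Q+h\omega_Y$ with $Q\in\Pi_m$ and $h\in\Pi_1$. From $t^2P_0-P_2=tB_0+B_1$ we obtain
$$
\big(t^2h-(\kappa_0t+\kappa_1)(t-x)^2\big)\,\omega_Y=P_2-t^2Q\in\Pi_{m+2}.
$$
The first factor thus has degree at most one. Comparing coefficients gives
$$
h=\lambda(x)+\kappa_0(t-x),\qquad\text{whereas}\qquad\lambda=\lambda(x)-\kappa_0(t-x).
$$
Adding $\lambda h\omega_Y$ to both sides of (6.2), we arrive at
$$
\lambda\,(f-Q)\ge\lambda(x)^2\,\omega_Y .
$$
Hence $f>Q$ outside $Y$. On $Y$ we have $f=P_0=Q$. ∎

**Proposition 6.4.** There is an admissible $w$ with $f_w\in\mathcal H_{2n,0}$.

*Proof.* It suffices to find an admissible $w$ with the following property:

$(\ast)$ For a dense set of tuples $x_1<\dots<x_n$ in $(\alpha,\beta)$, some $Q$ supports $f$ on $Z_w\cup\{x_1,\dots,x_n\}$.

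Indeed, $(Q-\ell)/w$ is then a polynomial in $\Pi_{2n-1}$ that lies below $f_w$ and agrees with it at the $x_j$. By (5.3) with $N=n$, we get $f_w[y_0,x_1,\dots,x_n,y_n]\ge0$ for all interlacing points $y_j$. Continuity gives $f_w\in\mathcal H_{2n,0}$.

Suppose first that every point of $\mathcal C$ is flat. Let $\mu$ have a support of index $m+1$. The moments of $\mu+\varepsilon\,dt$ up to order $m+2$ form a flat point. Optimal measures for these points converge weakly to $\mu$ as $\varepsilon\to0$, by the uniqueness statement in Remark A.2. Lemma 6.1 now gives $(\ast)$ for both admissible polynomials.

Suppose next that some point of $\mathcal C$ is non-flat. By Lemma 6.3, the support $X_0$ of an optimal measure consists of $Z_w$, for some admissible $w$, and $n+1$ interior points. Fix this $w$.

For a tuple $\mathbf x=(x_0<\dots<x_n)$ in $(\alpha,\beta)$, let $\mu_{\mathbf x}$ have unit masses on $X_{\mathbf x}=Z_w\cup\{x_0,\dots,x_n\}$. Let $c(\mathbf x)\in\mathcal C$ be its moment sequence. Call $\mathbf x$ *good* if $c(\mathbf x)$ is non-flat and $\mu_{\mathbf x}$ is optimal.

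The tuple belonging to $X_0$ is good. In fact, (6.1) shows that every measure with support $X_0$ is optimal for its own moments. Moreover, no polynomial supports $f$ on $X_0$, since the original point is non-flat.

*The good tuples form an open set.* Let $\mathbf x$ be good and $\mathbf x_l\to\mathbf x$. For large $l$ the point $c(\mathbf x_l)$ is non-flat. An optimal measure $\mu_l$ for it therefore has a support $S_l$ of index $m+3$.

If $S_l\cap\{\alpha,\beta\}=Z_w$, then $S_l\cup X_{\mathbf x_l}$ has at most $m+3$ points. In this case $\mu_l=\mu_{\mathbf x_l}$, and $\mathbf x_l$ is good.

Assume that the other endpoint pattern occurs infinitely often. Along a subsequence, $\mu_l\to\mu$ and $\omega_{S_l}\to\omega$. The polynomial $\omega$ is non-negative on $[\alpha,\beta]$, has degree $m+3$ and leading coefficient $-\varepsilon_w$, and vanishes on $\operatorname{supp}\mu$. Both $\mu$ and $(\mu+\mu_{\mathbf x})/2$ are optimal for $c(\mathbf x)$, so Lemma 6.3 gives $\operatorname{supp}\mu=X_{\mathbf x}$. Hence $\omega$ is a positive multiple of $\omega_{X_{\mathbf x}}$, whose leading coefficient is $\varepsilon_w$. This is a contradiction.

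*Goodness propagates along coordinates.* Let $T$ be the set of points of $(\alpha,\beta)$ at which $f$ is supported by two polynomials with different slopes. Each such point is a strict local minimum of $f(t)-\rho t$ for some rational $\rho$. Hence $T$ is countable.

Let $\mathbf x$ be good, with no entry in $T$. Fix $j$, and take $Q$ from Lemma 6.3 for $Y=X_{\mathbf x}\setminus\{x_j\}$. Let the $j$th entry vary in the open interval between its neighbours, where $\alpha$ and $\beta$ serve as outer neighbours. The positions that give good tuples form a non-empty open set.

This set is also relatively closed. At a limit position $x'$, the corresponding measure is optimal by the continuity of $\Phi$. If its moment sequence were flat, some $Q'$ would support $f$ on $Y\cup\{x'\}$. Since $Y\cap T=\emptyset$, the polynomial $Q-Q'\in\Pi_m$ would have $m+1$ zeros, counted with multiplicity. Then $Q=Q'$, which contradicts $Q(x')<f(x')$. So all positions give good tuples.

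By openness, some good tuple avoids $T$. Any two tuples avoiding $T$ are connected by finitely many such moves through tuples avoiding $T$: first move the entries close to $\alpha$, starting from the left, and then to their targets, starting from the right. Hence every tuple avoiding $T$ is good, and Lemma 6.3 gives $(\ast)$. ∎

## 7 The matricial Markov–Kreĭn theorem

We can now solve the problem stated in Section 2. We first decide when a given principal solution is extremal.

**Theorem 7.1.** Let $q\ge1$ and let $w$ be admissible. Then the following statements are equivalent:

(i) $\int f\,d\sigma^w\preceq\int f\,d\sigma$ for all $s\in\mathcal F_{q,m}$ and all $\sigma\in\mathcal M(s)$.

(ii) $f_w\in\mathcal H_{2n,(q-1)n}$.

*Proof.* (ii)⇒(i). By Remark 2.1 we may assume that $\sigma$ is molecular. The measure $G_n(w\sigma)$ has at most $nq=n+(q-1)n$ atoms. Apply (3.1) and Corollary 5.2 to every $a\in\mathbb C^q$.

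(i)⇒(ii). Take $u,\mu,\nu$ from Lemma 5.3 with $r=(q-1)n$. Let $s$ be the moment sequence of $\sigma=w^{-1}uu^T\nu$. By (3.1),
$$
\int f\,d\sigma-\int f\,d\sigma^w=\int f_w\,uu^T\,d(\nu-\mu). \tag{7.1}
$$
The upper left entry is $(g^2f_w)[y_0,x_1,\dots,x_N,y_N]$, which is therefore non-negative. The $2n+2r+1$ nodes are arbitrary, and the polynomials of degree exactly $r$ are dense in $\Pi_r$. ∎

The main result says that for $q\ge2$ there is no other way for least values to exist.

**Theorem 7.2.** Let $q\ge2$ and $m\ge2$. Then the following statements are equivalent:

(i) $\mathcal V_f(s)$ has a least element for every interior point $s$ of $\mathcal F_{q,m}$.

(ii) $\mathcal V_f(s)$ has a least element for every $s\in\mathcal F_{q,m}$.

(iii) For one of the two admissible $w$, the matrix $\int f\,d\sigma^w$ is the least element of $\mathcal V_f(s)$ for every $s\in\mathcal F_{q,m}$.

(iv) For one of the two admissible $w$, we have $f_w\in\mathcal H_{2n,(q-1)n}$.

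*Proof.* In view of Remark 2.2 and Theorem 7.1, only (ii)⇒(iv) remains. By Proposition 6.4, there is an admissible $w$ with $f_w\in\mathcal H_{2n,0}$. We proceed by induction. Let $1\le r\le(q-1)n$ and assume that $f_w\in\mathcal H_{2n,r-1}$.

Take $u,\mu,\nu$ from Lemma 5.3 for this $r$, and let $s$ be the moment sequence of $\sigma=w^{-1}uu^T\nu$. Let $L$ be the least element of $\mathcal V_f(s)$, attained by a molecular solution $\sigma'$. Put
$$
\Delta=\int f\,d\sigma^w-L\succeq0 .
$$
By Proposition 3.5 and Lemma 5.3, we have $G_n(w\sigma')=uu^T\mu$.

If $a$ is orthogonal to one of the vectors $u(x_j)$, then $a^*G_n(w\sigma')a$ has at most $n+r-1$ atoms. Corollary 5.2 and (3.1) give $a^*\Delta a\le0$, and hence $\Delta a=0$.

The first two entries of $u$ are $g$ and $1$. Since $1\le\deg g<N$, the vectors $u(x_1),\dots,u(x_N)$ are not all parallel. Their orthogonal complements therefore span $\mathbb C^q$, and so $\Delta=0$.

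Thus the matrix (7.1) is non-negative. As in the proof of Theorem 7.1, this yields $f_w\in\mathcal H_{2n,r}$. ∎

**Corollary 7.3.** Let $m\ge2$ and $r=(q-1)\lceil m/2\rceil$.

(a) If $f\in\mathcal H_{m+1,r}$, then, for all $s\in\mathcal F_{q,m}$ and $\sigma\in\mathcal M(s)$,
$$
\int f\,d\underline\sigma\preceq\int f\,d\sigma\preceq\int f\,d\overline\sigma .
$$

(b) Let $q\ge2$ and let $m$ be odd. Then $\mathcal V_f(s)$ has a least and a greatest element for every $s$ if and only if $f$ or $-f$ belongs to $\mathcal H_{m+1,r}$.

*Proof.* For (a), combine Lemma 4.2(c) and (d) with Theorem 7.1, applied to $\varepsilon_wf$. This also proves sufficiency in (b).

Conversely, apply Theorem 7.2 to $f$ and to $-f$. If $w=1$ occurs for one of them, we are done. Otherwise $\overline\sigma$ gives both the least and the greatest element, so every $\mathcal V_f(s)$ is a single point. Then Theorem 7.1(i) holds with $w=1$. ∎

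## 8 Traces and distribution functions

We now turn to two weaker kinds of bounds. For $n=1$ the trace of the Gauss rule is a lower bound for every convex function, whatever $q$ is. The following theorem shows that this independence of $q$ is lost as soon as $n\ge2$.

**Theorem 8.1.** Let $q,n\ge1$. The inequality
$$
\operatorname{tr}\int f\,dG_n(\sigma)\le\operatorname{tr}\int f\,d\sigma
$$
holds for all $\sigma\in\mathcal M_q$ with $s_0(\sigma)=I_q$ if and only if $f\in\mathcal H_{2n,(q-1)(n-1)}$.

*Proof.* Put $r=(q-1)(n-1)$, and first let $f\in\mathcal H_{2n,r}$. We may assume that $\sigma$ is molecular. Write $G_n(\sigma)$ as in Lemma 3.2(a), so that $\sum_jv_jv_j^*=I_q$.

For each set $S$ of $q-1$ indices, define $a_S\in\mathbb C^q$ by $a_S^*y=\det(y,(v_j)_{j\in S})$. The Cauchy–Binet formula gives
$$
\sum_S|a_S^*y|^2=\det(I_q+yy^*)-1=|y|^2 .
$$
Thus $\operatorname{tr}M=\sum_Sa_S^*Ma_S$ for every matrix $M$. Since $a_S^*v_j=0$ for $j\in S$, the measure $a_S^*G_n(\sigma)a_S$ has at most $nq-q+1=n+r$ atoms. Corollary 5.2 gives the inequality.

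For the converse, let $N=n+r$ and take $\mu,\nu$ as in (5.3). Let $g$ be a real polynomial of degree $r$, and put
$$
u=(g,t^{d_2},\dots,t^{d_q})^T,\qquad d_i=(i-2)(n-1).
$$
Choose $\zeta\in(\alpha,\beta)$ different from all nodes, with $g(\zeta)\neq0$. With $e_1=(1,0,\dots,0)^T$ and $K>0$, put
$$
\tau=uu^T\nu+K(I_q-e_1e_1^*)\delta_\zeta,\qquad\gamma=uu^T\mu+K(I_q-e_1e_1^*)\delta_\zeta .
$$
These measures have the same moments up to order $2n-1$.

The map $P\mapsto(u^TP,P_2(\zeta),\dots,P_q(\zeta))$ embeds $L^2(\gamma)$ in $L^2(\mu)\oplus\mathbb C^{q-1}$. It is already surjective on the vector polynomials of degree less than $n$. Indeed, the last $q-1$ components can be prescribed. When they vanish, $u^TP$ can be any of
$$
(t-\zeta)t^j\quad(j<r),\qquad t^jg\quad(j<n),
$$
and these span the polynomials of degree less than $N$.

This property of $\gamma$ is preserved by invertible congruences. The common moment $s_0$ is invertible, so Lemma 3.2 shows that $s_0^{-1/2}\gamma s_0^{-1/2}$ is the Gauss rule of $s_0^{-1/2}\tau s_0^{-1/2}$. By assumption,
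$$
\operatorname{tr}\Big(s_0^{-1}\int f\,uu^T\,d(\nu-\mu)\Big)\ge0 .
$$
As $K\to\infty$, the matrix $s_0^{-1}$ tends to $e_1e_1^*/\int g^2\,d\nu$. This gives (4.1) for $f$ with $k=2n$. ∎

For $q=1$, the Chebyshev–Markov–Stieltjes inequalities imply that all solutions have nearly the same distribution function if no solution has a large atom. This fails already for $q=2$.

**Theorem 8.2.** Let $m\ge2$ and $\xi\in(\alpha,\beta)$. There is an $s\in\mathcal F_{2,m}$ with $s_0=I_2$ such that
$$
\sigma(\{x\})\preceq\frac4m\,I_2\qquad\text{for all }\sigma\in\mathcal M(s)\text{ and all }x\in[\alpha,\beta],
$$
while two solutions $\sigma_\pm$ satisfy $\|\sigma_+([\alpha,\xi])-\sigma_-([\alpha,\xi])\|>2/\pi$.

*Proof.* Put $r=\lfloor m/2\rfloor$ and $N=r+1$. For $0\le l\le r$, let
$$
b_l(y)=(1+iy)^{r-l}(1-iy)^l,\qquad u=(b_0,b_r)^T .
$$
For $y=\tan\theta$ we have $b_l(y)\cos^r\theta=e^{i(r-2l)\theta}$. Let
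$$
\theta_j=-\frac\pi2+\frac{(2j-1)\pi}{4N},\qquad y_j=\tan\theta_j\qquad(1\le j\le2N).
$$
The $y_j$ are the zeros of $\Omega_0(y)=\operatorname{Re}(1+iy)^{2N}=\cos(2N\theta)/\cos^{2N}\theta$. The numbers $1/\Omega_0'(y_j)$ are proportional to
$$
c_j=(-1)^jN^{-1}\cos^{2r}\theta_j .
$$
The even and the odd $\theta_j$ are each spaced by $\pi/N$. Hence the $b_l$ are orthonormal with respect to both the positive and the negative part of $\sum_jc_j\delta_{y_j}$. Moreover, $y_j<0$ exactly for $j\le N$, and
$$
\Big|\sum_{j=1}^Nc_j\,b_0(y_j)\overline{b_r(y_j)}\Big|=\frac1N\Big|\sum_{j=1}^Ne^{-2i\theta_j}\Big|=\frac1{N\sin(\pi/2N)}>\frac2\pi . \tag{8.1}
$$

Now substitute $t=\xi+\varepsilon y$ with small $\varepsilon>0$. Consider the divided difference at the $2N$ points $\xi+\varepsilon y_j$ and at $m$ further fixed points of $(\xi,\beta)$. It is a signed measure that annihilates $\Pi_{m+2r}$. Multiply it by a suitable constant times $\varepsilon^{2r+1}$. Its masses at $\xi+\varepsilon y_j$ then tend to $c_j$ as $\varepsilon\to0$, and its other masses are $O(\varepsilon^{2r+1})$. The latter contribute $O(\varepsilon)$ to the integral of any fixed polynomial in $y$ of degree at most $2r$.

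Let $\mu_\pm$ be the positive and negative parts of this signed measure, and put $\sigma_\pm=uu^*\mu_\pm$. These two measures have the same moment sequence $s\in\mathcal F_{2,m}$. The Gram matrix of the $b_l$ in $L^2(\mu_+)$ tends to $I_N$, so $s_0\to I_2$. The modulus of the off-diagonal entry of $(\sigma_+-\sigma_-)([\alpha,\xi])$ tends to the number in (8.1).

Let $\sigma\in\mathcal M(s)$ be arbitrary. Since $2r\le m$, the integral $\int R^*\,d\sigma\,R$ is determined by $s$ for every vector polynomial $R$ of degree at most $r$. For $R=(b_0,-b_r)^T$ we have $u^*R=0$, so the integral vanishes. Hence $\sigma=uu^*\mu$ for a scalar measure $\mu$.

As $b_0$ and $b_r$ are coprime, every $b_l$ has the form $u^*R$ with $\deg R\le r$. So the $b_l$ have the same Gram matrix for $\mu$ as for $\mu_+$. Fix a point $x=\xi+\varepsilon y$ and integrate $|\sum_l\overline{b_l(y)}\,b_l|^2$ with respect to $\mu$. This gives
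$$
\mu(\{x\})\le\frac{1+o(1)}{N(1+y^2)^r},
$$
uniformly in $x$ and $\sigma$. Since $|u(y)|^2=2(1+y^2)^r$, we obtain $\|\sigma(\{x\})\|\le(2+o(1))/N$.

Finally, $2/N<4/m$. It remains to take $\varepsilon$ small and to apply the congruence by $s_0^{-1/2}$. ∎

## 9 Interrelations with Löwner's theory

For $n=1$ and $s_0=I_q$, the Gauss rule is the spectral measure of $s_1$. Theorem 7.1 then concerns Jensen's inequality $f(s_1)\preceq\int f\,d\sigma$, and (4.2) becomes the criterion for matrix convexity of order $q$ studied by Hansen and Tomiyama [11] and Heinävaara [12].

We now let $q$ be arbitrary. Put $c=(\alpha+\beta)/2$ and
$$
e_{k,\lambda}(t)=\frac{(t-c)^k}{1-\lambda(t-c)},\qquad|\lambda|\le\frac2{\beta-\alpha}.
$$
Let $\mathcal R_k$ consist of the functions $Q+\int e_{k,\lambda}\,d\eta(\lambda)$ on $(\alpha,\beta)$, where $Q\in\Pi_{k-1}$ and $\eta$ is a finite positive measure. These are the operator $k$-tone functions of Franz, Hiai and Ricard [7].

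We use two classical facts. A continuous function with non-negative divided differences of order $j\ge2$ is of class $C^{j-2}$ [1]. A smooth function that satisfies (4.2) with $k=1$ for every $r$ belongs to $\mathcal R_1$; this is the theorem of Löwner, Dobsch and Donoghue [17].

**Theorem 9.1.** Let $m\ge2$. The set $\mathcal V_f(s)$ has a least element for all $q$ and all $s\in\mathcal F_{q,m}$ if and only if $f$ or $-f$ belongs to $\mathcal R_{m+1}$. In this case it also has a greatest element, and both are attained by principal solutions.

*Proof.* We first verify that $\mathcal R_k=\bigcap_r\mathcal H_{k,r}$ (cf. [7]). For $j\ge k$ we have
$$
\frac{e_{k,\lambda}^{(j)}(t)}{j!}=\frac{\lambda^{j-k}}{(1-\lambda(t-c))^{j+1}}.
$$
So the matrices (4.2) of $e_{k,\lambda}$ are non-negative of rank one. This proves one inclusion.

Conversely, let $\varphi\in\bigcap_r\mathcal H_{k,r}$. Taking $g=1$ in (4.1) shows that $\varphi$ is smooth. Let $h(t)=\varphi[c,\dots,c,t]$, with $k-1$ copies of $c$. For $g\in\Pi_r$,
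$$
(g^2h)[z_0,\dots,z_{2r+1}]=(g^2\varphi)[c,\dots,c,z_0,\dots,z_{2r+1}]\ge0 .
$$
Hence $h\in\mathcal R_1$, and so $\varphi\in\mathcal R_k$.

Sufficiency and the last assertion now follow from Corollary 7.3(a). If least elements always exist, then one admissible $w$ satisfies Theorem 7.2(iv) for infinitely many $q$. Thus $f_w\in\mathcal R_{2n}$. For $\zeta\in\{\alpha,\beta\}$,
$$
(t-\zeta)e_{k,\lambda}=(c-\zeta)(t-c)^k+\big(1+\lambda(c-\zeta)\big)e_{k+1,\lambda},
$$
and $1+\lambda(c-\zeta)\ge0$. Therefore $(t-\zeta)\mathcal R_k\subseteq\mathcal R_{k+1}$. It follows that $\varepsilon_wf=\varepsilon_w\ell+(\varepsilon_ww)f_w$ belongs to $\mathcal R_{m+1}$. ∎

**Example 9.2.** Let $f(t)=e^{\kappa t}$ with real $\kappa\ne0$. The leading $2\times2$ minor of (4.2) is negative, because $k!\,(k+2)!>((k+1)!)^2$. For $q=1$, every Gauss rule is a lower bound for $\int f\,d\sigma$. For $q\ge2$, Theorem 7.1 shows that this fails for every $n\ge1$. By Theorem 8.1, it fails even for the trace when $n\ge2$. Thus the one-sided bound that the scalar Lanczos method gives for the matrix exponential does not carry over to any larger block size.

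## Appendix A Some facts on divided differences and scalar moments

The following standard facts are used above; see [14, 16].

**Remark A.1.** Let $\Omega(t)=\prod_{j=0}^k(t-z_j)$. For distinct nodes,
$$
h[z_0,\dots,z_k]=\sum_{j=0}^k\frac{h(z_j)}{\Omega'(z_j)}.
$$
For increasing nodes the coefficients alternate in sign, and the last one is positive. The divided difference annihilates $\Pi_{k-1}$. For smooth real $h$ it extends continuously to repeated nodes, and it equals $h^{(k)}(x)/k!$ at some point $x$ in their convex hull. If $G$ is a polynomial of degree at most $k$, then
$$
\Big(\frac{G}{z-\cdot}\Big)[z_0,\dots,z_k]=\frac{G(z)}{\Omega(z)}. \tag{A.1}
$$

**Remark A.2.** For $X\subseteq[\alpha,\beta]$, let $\operatorname{ind}X$ be the number of its points, with interior points counted twice. For finite $X$, let $\omega_X$ be the product of the factors $(t-x)^2$ for $x\in X\cap(\alpha,\beta)$, of $t-\alpha$ if $\alpha\in X$, and of $\beta-t$ if $\beta\in X$.

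Then $\deg\omega_X=\operatorname{ind}X$, and $\omega_X$ divides every polynomial that is non-negative on $[\alpha,\beta]$ and vanishes on $X$. The moments up to order $k$ of a scalar measure $\mu$ form an interior point of $\mathcal F_{1,k}$ if and only if $\operatorname{ind}\operatorname{supp}\mu>k$. Otherwise $\mu$ is the only measure with these moments.
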